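# Absence of ballistic transport for Bose–Einstein condensates in disordered media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ bosons on $\mathbb Z^d$, $d\ge2$, with a mean-field on-site interaction and an i.i.d. random potential. Above a disorder threshold that depends only on $d$, we prove that the propagation velocity vanishes in the mean-field limit, uniformly in time. For every interaction strength, every $\epsilon>0$ and all $N\ge N_0(\epsilon)$, particle transport outside the cone $|x|\le\epsilon t$ is exponentially suppressed, for all times and all initial states. The same bound holds for the Hartree equation, which is the nonlinear Anderson model. In particular, almost surely, every solution of that equation with finite second moment has second moment $o(t^2)$. The proof reduces ballistic transport to the existence of a travelling lump that leaves no mass behind, and excludes such lumps by an entropy count.

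## 1. Introduction

A single quantum particle in a strong random potential does not spread. This is Anderson localization [And58], whose rigorous theory in arbitrary dimension goes back to Fröhlich–Spencer [FS83] and Aizenman–Molchanov [AM93]. It is much less clear what survives when particles interact. This is especially so for $d\ge2$, where many-body localization is not expected to be stable [DH17].

Lemm, Rademacher and Zhang [LRZ25] asked for proofs that disorder slows down many-body dynamics in arbitrary dimension. Building on [LRZ24], they gave one for mean-field bosons. They obtain a velocity $\epsilon$ over a distance $\rho$ when the disorder exceeds a threshold $\lambda_*(\epsilon,\rho)$. Their bound contains a term $e^{Kt}/N^2$, so it is informative up to times of order $\log N$. For spin systems, McDonough, Lemm and Lucas [MLL25] obtain a non-perturbatively small velocity. In both works the velocity is small because the disorder is large, and ballistic transport at fixed disorder is not excluded. Simulations indicate much slower spreading [YZY26]. This suggests the following problem.

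*Problem.* Show that the velocity is zero at fixed disorder and fixed interaction.

For mean-field bosons this contains the corresponding question for the nonlinear Anderson model
$$i\partial_t\varphi_t=(-\Delta+\lambda\omega)\varphi_t+U|\varphi_t|^2\varphi_t .\tag{1.1}$$
Numerically, the second moment of a solution grows like $t^{1/3}$ in one dimension [FKS09]. The rigorous results known to us are of three kinds:

- bounds for long but finite times [WZ09, CSZ21, CSW24, MSWZ26];
- constructions of special solutions that stay localized forever [BW08];
- all-time bounds when the nonlinear coupling decays in space [BW07].

A power-law bound in one dimension was announced in the preprint [CS20], although the recent account [MSWZ26] describes that problem as open. For $d\ge2$ we know of no all-time bound for general solutions that improves on the elementary $O(t^2)$.

We solve the Problem for (1.1) and for mean-field bosons in every dimension $d\ge2$.

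### 1.1. Summary of setup and main result

Fix $\lambda\ge\lambda_0(d)$ and any $U\in\mathbb R$. Consider a ball around the origin and a region at a large distance $\rho$ from it. We prove that, almost surely and for every $\epsilon>0$, the fraction of particles that pass from one to the other within time $t$ is at most
$$3e^{-\kappa(\rho-\epsilon t)}.$$
This holds for all $t\ge0$ and all $N\ge N_0(\epsilon)$. The disorder strength is independent of $\epsilon$, $\rho$ and $U$. Time and particle number may tend to infinity in any relation to each other. In particular, we do not need the Hartree approximation to be valid up to time $t$.

### 1.2. Organization of the paper

Section 2 states the results. Section 3 defines the good part of the medium. Section 4 proves that the mean Hartree current through it vanishes, and Section 5 deduces the main theorem. Two propositions used on the way are proved in Sections 6 and 7.

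## 2. Setup and main results

Let $\Omega=[0,1]^{\mathbb Z^d}$, and let the $\omega_x$ be independent and uniformly distributed. Put $h=h^\omega=-\Delta+\lambda\omega$, where $(\Delta u)(x)=\sum_{y\sim x}u(y)$. On the bosonic Fock space over $\ell^2(\mathbb Z^d)$, let
$$H_N=\mathrm d\Gamma(h)+\frac U{2N}\sum_xa_x^*a_x^*a_xa_x,\qquad \mathcal N_X=\sum_{x\in X}a_x^*a_x .$$
For a normalized $N$-particle state $\psi_0$, write $\psi_t=e^{-itH_N}\psi_0$. Solutions of (1.1) in $\ell^2$ are global and real-analytic in $t$, and they conserve the norm.

**Notation.** We write $|x|$ for the $\ell^1$ norm, $B_r(x)$ for the lattice ball, $B_r=B_r(0)$, and $\Lambda_L=[-L,L]^d\cap\mathbb Z^d$. The shift that moves $x$ to the origin is $\tau_x$. The restriction of $h$ to $A\subset\mathbb Z^d$ is $h_A$, and
$$G_A(x,y;E)=(h_A-E)^{-1}(x,y),\qquad Q_A(x,y)=\sup_{|g|\le1}|g(h_A)(x,y)|.$$
Throughout, $\gamma=0.99\log\lambda$. Constants $C,c>0$ may depend on $d,\lambda,U$.

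### 2.1. Assumptions and quoted results

We assume $d\ge2$ and $\lambda\ge\lambda_0(d)$, with $\lambda_0(d)$ sufficiently large. We use the following known results.

**(A1) Fractional moments** [AM93, Aiz94; AW15, Chapters 6–7]. Uniformly in finite $A$ and real $E$,
$$\mathbb E|G_A(x,y;E)|^{1/2}\le(C_d\lambda^{-1/2})^{|x-y|+1},\qquad \mathbb E\,Q_A(x,y)\le Ce^{-(\gamma+3)|x-y|}.$$
The first bound holds with any exponent $s<1$ in place of $1/2$. The second follows from the usual bound of $Q_A$ by fractional moments, with $s$ close to $1$.

**(A2) Spectral averaging** [SW86]. If $\mu_y$ is the spectral measure of $h_A$ at $\delta_y$, then $\int_0^1\mu_y(Z)\,d\omega_y\le|Z|/\lambda$ for every Borel set $Z$.

**(A3) Quantum de Finetti theorem** [CKMR07, LNR13]. Consider a state of $m$ bosons in $\mathbb C^n$, with $k$-particle marginals $\varrho^{(k)}$ of trace one. There is a probability measure $\mu$ on the unit sphere such that, for all $k\le m$,
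$$\Big\|\varrho^{(k)}-\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,d\mu(u)\Big\|_1\le C_{k,n}/m .$$

### 2.2. Main results

**Theorem 2.1 (Main result: zero velocity).** *Let $U\in\mathbb R$. There is a random radius $R_0(\omega)$, with finite moments of all orders, such that the following holds. For every $\epsilon>0$ there are deterministic constants $\kappa>0$ and $N_0$ with the properties below.*

*Let $r\ge0$ and $R\ge\max(2r,R_0)$ be integers, let $\rho=R-r$, and let $(X,Y)$ be $(B_r,B_R^c)$ or $(B_R^c,B_r)$.*

*(i) For all $N\ge N_0$, all initial states and all $t\ge0$,*
$$\langle\psi_t,\mathcal N_Y\psi_t\rangle\le\langle\psi_0,\mathcal N_{X^c}\psi_0\rangle+3Ne^{-\kappa(\rho-\epsilon t)} .$$

*(ii) For all solutions of (1.1) with $\|\varphi_0\|\le1$ and all $t\ge0$,*
$$\|1_Y\varphi_t\|^2\le\|1_{X^c}\varphi_0\|^2+3e^{-\kappa(\rho-\epsilon t)} .$$

This theorem is proved in Section 5.

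**Corollary 2.2 (Nonlinear Anderson model).** *Almost surely, for all $U\in\mathbb R$, all $\varphi_0\in\ell^2$ and all $\epsilon>0$,*
$$\lim_{t\to\infty}\sum_{|x|>\epsilon t}|\varphi_t(x)|^2=0 .$$
*If $\sum_x|x|^p|\varphi_0(x)|^2<\infty$ for some $p>0$, then $\sum_x|x|^p|\varphi_t(x)|^2=o(t^p)$.*

*Proof.* Multiplying $\varphi$ by a constant, we may assume $\|\varphi_0\|\le1$ and $U\in\mathbb Z$. Hence only countably many null sets occur. For $R\ge\max(4\epsilon t,R_0)$, part (ii) bounds the mass outside $B_R$ by the initial mass outside $B_{R/2}$ plus $3e^{-\kappa R/4}$. This gives the first claim. Multiplying by $R^{p-1}$ and summing bounds the $p$-th moment by $C(\epsilon t)^p+C_\epsilon$, and $\epsilon$ is arbitrary. ∎

In the geometry of [LRZ25] we obtain a bound for all times.

**Corollary 2.3 (Mean-field error).** *In the setting of Theorem 2.1, let $N\ge N_0$ and $\psi_0=\varphi_0^{\otimes N}$, with $\varphi_0=0$ on $B_R$. Let $O=1_{B_r}O1_{B_r}$. Then the one-particle marginal of $\psi_t$ satisfies*
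$$\big|\operatorname{Tr}\big((\varrho^{(1)}_t-|\varphi_t\rangle\langle\varphi_t|)O\big)\big|\le6\|O\|e^{-\kappa(\rho-\epsilon t)},\qquad t\ge0 .$$

*Proof.* Bound the two terms separately by (i) and (ii). ∎

Theorem 2.1 follows from an estimate on the Hartree current over a fixed time. Given a set $\mathcal G\subset\Omega$, call a site $x$ *good* if $\tau_x\omega\in\mathcal G$. Give an edge length $1$ if both endpoints are good, and length $0$ otherwise. Let $\mathsf d_\omega$ be the resulting path pseudo-metric. A real function $w$ is *admissible* if it is $1$-Lipschitz for $\mathsf d_\omega$. Given $w$ and a bounded function $\chi>0$, put
$$j=i[h,w],\qquad j_\chi=\tfrac12(\chi j+j\chi).$$

**Theorem 2.4 (Vanishing mean current).** *For each $U$ there is a compact set $\mathcal G\subset\Omega$ with the following properties.*

*(i) There is a random $R_0$, with finite moments of all orders, such that $\mathsf d_\omega(B_r,B_R^c)\ge(R-r)/2$ whenever $R\ge\max(2r,R_0)$.*

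*(ii) For every $\epsilon>0$ there is $T\ge1$ such that*
$$\int_0^T\langle\varphi_t,j_\chi\varphi_t\rangle\,dt\le\epsilon T\langle\varphi_0,\chi\varphi_0\rangle \tag{2.1}$$
*for all $\omega$, all admissible $w$, all bounded $\chi>0$ with $T^{-2}$-Lipschitz logarithm, and all solutions of (1.1) with $\|\varphi_0\|\le1$.*

### 2.3. Discussion

Where the amplitude is small, the evolution is nearly linear, and localization stops the current. A ballistic current must therefore be carried by lumps of finite amplitude. A lump that travels forever cannot afford to leave mass behind. Its tail, however, sweeps over localized modes at every distance from its path, and each of them must be left unexcited. For $d\ge2$ this imposes an unbounded number of conditions per unit length. The lump may be chaotic, but its finite mass limits the number of essentially different trajectories. We show that there are too few trajectories to meet the conditions.

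Several ingredients have precedents.

- The combination of compactness and rigidity follows the pattern of Lions [Lio84] and Martel–Merle [MM00].
- The destruction of coherent structures by resonant radiation is the theme of Sigal [Sig93].
- The count of trajectories is in the spirit of Ruelle's entropy inequality [Rue78].
- Lemma 3.4 is a greedy lattice animal estimate [CGGK93].
- Lemma 6.1 is related to the discrete uniqueness theorems of [JLMP15].
- Section 5.2 uses the adiabatic space-time localization observables of [FLS22, LRZ24].

The result has limitations. The proof gives no rate in $o(t^2)$ and no explicit $N_0$. It needs a transverse direction and independent potential values, so $d=1$ and quasi-periodic potentials remain open. Also, Corollary 2.3 lacks the prefactor $1/N$ that [LRZ25] obtain for shorter times.

## 3. The good part of the medium

Call a family of events $(\mathcal E_L)_{L\in\mathbb N}$ *typical* if $\mathcal E_L$ depends only on $\omega|_{B_{CL}}$ and $\mathbb P(\mathcal E_L^c)=O(L^{-k})$ for every $k$.

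### 3.1. Regular sites

A site $x$ is *$L$-regular* if, for every $\omega'$ that agrees with $\omega$ on $B_L(x)$,
$$|e^{-ith^{\omega'}}(x,y)|\le e^{\log^2L-(\gamma+2)|x-y|}\qquad\text{for all }y\text{ and all }|t|\le\sqrt L .\tag{3.1}$$
Expand the propagator in powers of $\Delta$. For large $L$ and $m\ge L$, the terms of order at least $m$ contribute at most
$$\sum_{k\ge m}(2d\sqrt L)^k/k!\le e^{-(\gamma+3)m}.\tag{3.2}$$
The $(x,y)$ entries for $h^{\omega'}$ and $h_{B_L(x)}$ differ only in orders at least $\max(L,|x-y|)$. By (A1) and Markov's inequality, $x$ is therefore $L$-regular with probability at least $1-Ce^{-\log^2L}$. Thus the events
$$\mathcal R_L=\{\text{every site of }B_L\text{ is }L\text{-regular}\}$$
form a typical family.

**Lemma 3.1.** *Let $L$ be large. Let $F$ be $(\gamma+1)$-Lipschitz, and constant across every edge that has an endpoint $x$ with $\tau_x\omega\notin\mathcal R_L$. Then for $|t|\le\sqrt L$,*
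$$\|[e^{-ith},F]\|\le C(\log L)^{2d+2},\qquad\|e^Fe^{-ith}e^{-F}\|\le e^{2\log^2L}.$$

*Proof.* The propagator is a symmetric matrix, so by Schur's test it suffices to bound row sums with weights $|F(x)-F(y)|$ and $e^{|F(x)-F(y)|}$. If $x$ is $L$-regular, use (3.1) and the trivial bound $1$ on the entries. Otherwise $F$ is constant on $B_L(x)$, and the entries outside this ball are bounded by (3.2). ∎

### 3.2. Detectors and passages

For a large integer $D$, set
$$\theta=e^{-D^2},\qquad T_D=D^{2d+3},\qquad L_D=D^{2d+4},\qquad n_D=\lceil T_DD^{-4/5}\rceil,$$
$$I=[\lambda/4,3\lambda/4],\qquad\Gamma(E)=\exp\big(-D(E-\lambda/2)^2/\lambda\big).$$

The next definition describes a site that stays far from the bulk of a solution but receives a signal at frequencies inside the spectrum.

**Definition 3.2.** Let $\varphi_t$ be a curve defined on a time interval. Integrating over that interval, put
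$$g_x(E)=\Gamma(E)\int e^{iEt}\varphi_t(x)\,dt,\qquad M_x=\sup_{E\in\mathbb R}|g_x(E)|.$$
The site $x$ is a *$D$-detector* on that interval if:

- **(D1)** $M_x\ge e^{-D^{3/2}}$;
- **(D2)** $|g_x|\ge M_x/4$ on some subinterval of $I$ of length $D^{-1.1}$;
- **(D3)** $|\varphi_t(y)\varphi_{t'}(x)|\le M_xe^{-D/2+(\gamma+1)|x-y|}$ for all $y,t,t'$.

Let $\Lambda=\Lambda_{L_D}$. A *$D$-passage* is a $C^1$ curve $\varphi:[0,T']\to\ell^2(\Lambda)$, with $T'\le T_D$ an integer and $\|\varphi_t\|\le1$, such that:

- **(P1)** $\|i\partial_t\varphi-h_\Lambda\varphi-U|\varphi|^2\varphi\|\le\theta^2$ at all times;
- **(P2)** $\varphi_0$ and $\varphi_{T'}$ are each within $\theta$ of a vector with at most $D^{2d+1}$ nonzero entries;
- **(P3)** there are $n_D$ $D$-detectors in $\Lambda_{L_D/2}$ at mutual distance at least $D^{3/4}$.

**Proposition 3.3.** *The probability that a $D$-passage exists is $O(D^{-k})$ for every $k$.*

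The proof is given in Section 7. The event is the projection of a Borel set, hence Lebesgue measurable.

### 3.3. Proof of Theorem 2.4(i)

**Lemma 3.4.** *Let $(\mathcal E_L)$ be typical. For all sufficiently large $L$ and all $n,k\ge1$, the following holds with probability at least $1-C_k(nL)^{-k}$. Every connected set $A\ni0$ with $|A|\le n$ contains at most $n/L^2$ sites $x$ with $\tau_x\omega\notin\mathcal E_L$.*

*Proof.* Suppose some $A$ contains more. We can select $m=\lceil cn/L^{d+2}\rceil$ of these sites whose events depend on disjoint sets of variables. A walk from $0$ of length at most $2n$ visits all of them. The number of sequences of $m$ sites that can arise in this way is at most $(Cn/m)^{dm}$.

The probability is thus at most $q_L^m$, where $q_L=CL^{d(d+2)}\mathbb P(\mathcal E_L^c)$ decays faster than any power of $L$. Once $q_L\le1/2$, we have $q_L^m\le q_L^{1/2}2^{-m/2}\le C_k(nL)^{-k}$. ∎

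Fix $L_0$ so that Lemma 3.1, and Lemma 3.4 for $(\mathcal R_L)$, apply for $L\ge L_0$. Consider the following conditions at scale $L$.

- **(G1)** $\omega\in\mathcal R_L$.
- **(G2)** For $L_0\le\ell\le L$, every connected $A\ni0$ with $|A|\le L$ has at most $L/\ell^2$ sites $x$ with $\tau_x\omega\notin\mathcal R_\ell$.
- **(G3)** If $L=L_D$ for an integer $D$, there is no $D$-passage.

They define a typical family. By inner regularity, we may pass to compact subsets $\mathcal G_L$ that still form a typical family. Put $\mathcal G=\bigcap_{L\ge L_1}\mathcal G_L$. Here $L_1\ge L_0$ is so large that Lemma 3.4 applies to $(\mathcal G_L)$ and $\sum_{L\ge L_1}L^{-2}\le1/100$.

Sum Lemma 3.4 over $L$ and $n$. This gives $R_0$, with finite moments of all orders, such that for $n\ge R_0$ every connected $A\ni0$ with $|A|\le n$ has at most $n/100$ sites that are not good.

Let $R\ge\max(2r,R_0)$. A self-avoiding path from $B_r$ to $B_R^c$ has $l\ge R-r\ge R/2$ edges. Joining it to the origin gives a connected set with at most $3l$ sites. Hence at most $6l/100$ edges of the path have length zero. This proves (i). ∎

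## 4. Proof of Theorem 2.4(ii)

A nonzero solution of (1.1) *travels with velocity $v\in\mathbb R^d$* if, for every $\delta>0$,
$$\sum_{|x-vt|>\delta|t|}|\varphi_t(x)|^2\to0\qquad\text{as }t\to\pm\infty .$$
The proof of the next proposition is postponed to Section 6.

**Proposition 4.1.** *Suppose that $\omega$ has a good site, that $\|\varphi_0\|\le1$, and that $\varphi$ travels with velocity $v$, where $0<|v|_\infty\le2$. Then there is $D_0$ such that*
$$|\varphi_t(x)|\le D_0e^{-\gamma|x-vt|+|x|}\qquad\text{for all }x,t.\tag{4.1}$$
*Moreover, for each $D\ge D_0$, the ball $B_{5D}$ contains at least $D^{1/4}/2$ sites, at mutual distance at least $D^{3/4}$, that are $D$-detectors on every interval containing $[-D^2,D^2]$.*

Suppose that (ii) fails for some $\epsilon$. For each $T\in\mathbb N$, choose a counterexample $(\omega,w,\chi,\varphi)$ and normalize $\chi$ so that $\langle\varphi_0,\chi\varphi_0\rangle=1$. Since $\pm i[h,\chi]\le CT^{-2}\chi$,
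$$\langle\varphi_t,\chi\varphi_t\rangle=1+O(1/T),\qquad|t|\le2T .\tag{4.2}$$

### 4.1. An invariant measure with positive current

Let $\mathcal X$ be the space of triples $(\omega,w,\varphi)$, where $w$ is admissible and taken modulo constants, and $\|\varphi\|\le1$. Give it the topology of pointwise convergence. It is compact because $\mathcal G$ is compact.

The flow $\Phi_t$ of (1.1) commutes with shifts. It is continuous on $\mathcal X$, by Gronwall's inequality in the norm $\sup_xe^{-|x|}|u(x)|$. On the locally compact space $\mathcal X^*=\{\varphi\ne0\}$, define
$$\nu_T=\frac1T\int_0^T\sum_x\chi(x)\,\delta_{\tau_x(\omega,w,\varphi_t)}\,dt .$$

By (4.2), $\int|\varphi(y)|^2d\nu_T\to1$ for each $y$. Every function in $C_c(\mathcal X^*)$ is bounded by $C\sum_{y\in B}|\varphi(y)|^2$ for some finite set $B$. Hence a subsequence converges vaguely to a Radon measure $\nu$ with $\int|\varphi(y)|^2d\nu\le1$. The measure $\nu$ is invariant under $\Phi_t$, because $T\to\infty$. It is invariant under shifts, because $\chi(x+y)/\chi(x)\to1$ uniformly in $x$.

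Let $J_x=\operatorname{Re}\overline{\varphi(x)}(j\varphi)(x)$. Then $\langle\varphi,j_\chi\varphi\rangle=\sum_x\chi(x)J_x$, so $\int J_0\,d\nu_T>\epsilon$.

**Lemma 4.2.** $\int J_0\,d\nu\ge\epsilon$.

*Proof.* We must show that no current is lost in regions of vanishing amplitude. Fix a large $R$ and let
$$m_t(x)=\sum_ye^{-|x-y|/R}|\varphi_t(y)|^2 .$$
The spatial increments and the time derivative of $\log m$ are $O(1/R)$. Let $\alpha_t(x)=\alpha(Rm_t(x))$, where $\alpha$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The increments and the time derivative of $\alpha_t(x)$ are $O(1/R)$, and $|\varphi_t(x)|^2\le2/R$ wherever $\alpha_t(x)\ne0$.

For large $T$, the function $u_t=\sqrt\chi\,\alpha_t\varphi_t$ therefore satisfies
$$\|i\partial_tu_t-hu_t\|\le C/R,\qquad\sum_x\chi(x)\alpha_t(x)^2J_x=\langle u_t,ju_t\rangle+O(1/R).$$

Let $S=\sqrt L$ with $L\ge L_1$. By (G1), Lemma 3.1 applies to $w$, and gives
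$$\Big\|\frac1S\int_0^Se^{ish}je^{-ish}ds\Big\|=\frac1S\|[e^{-iSh},w]\|\le CS^{-1/2}.$$
Also $u_{t+s}=e^{-ish}u_t+O(S/R)$ for $0\le s\le S$. Averaging over $s$ and $t$, we obtain
$$\int\alpha(Rm(0))^2J_0\,d\nu_T\le C\big(S^{-1/2}+S/R+S/T\big).$$

The function $(1-\alpha(Rm(0))^2)J_0$ belongs to $C_c(\mathcal X^*)$. Its $\nu$-integral is thus at least $\epsilon-C(S^{-1/2}+S/R)$. Let $R\to\infty$, using dominated convergence, and then let $S\to\infty$. ∎

### 4.2. Typical solutions travel

Let $\mathcal Y\subset\mathcal X^*$ be the set where the lexicographically first maximum of $|\varphi|$ lies at the origin. It is a fundamental domain for the shifts. The measure $\mathsf m=\|\varphi\|^2\nu|_{\mathcal Y}$ has total mass $\int|\varphi(0)|^2d\nu\le1$.

Let $\Theta_t$ be $\Phi_t$ followed by the shift back to $\mathcal Y$. This flow preserves $\mathsf m$, since $\Phi_t$ preserves $\nu$ and $\|\varphi\|$ and maps fundamental domains to fundamental domains. By Birkhoff's theorem, the limits
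$$v=\lim_{t\to\pm\infty}\frac1t\int_0^t\frac{\langle\varphi_s,i[h,x]\varphi_s\rangle}{\|\varphi\|^2}ds,\qquad\bar J=\lim_{t\to\pm\infty}\frac1t\int_0^t\frac{\langle\varphi_s,j\varphi_s\rangle}{\|\varphi\|^2}ds$$
exist $\mathsf m$-almost everywhere. Moreover, $|v|_\infty\le2$ and $\int\bar J\,d\mathsf m=\int J_0\,d\nu>0$.

**Lemma 4.3.** *For $\mathsf m$-almost every point, $\varphi$ travels with velocity $v$, and $|\bar J|\le|v|$.*

*Proof.* Conjugating the propagator of $h+U|\varphi_t|^2$ with an exponential weight gives the elementary ballistic bound
$$\|1_{B_{R+C\tau}(x)^c}\varphi_t\|\le\|1_{B_R(x)^c}\varphi_s\|+e^{-\tau},\qquad\tau\ge|t-s| .\tag{4.3}$$

Fix $\delta>0$. The sets $\{\|1_{B_R^c}\varphi\|<\delta\}$ exhaust $\mathcal Y$ as $R\to\infty$. Almost every orbit visits one of them with positive limiting frequency in both time directions. So for large $|t|$ there is a visit at a time $t+o(|t|)$. By (4.3), $\varphi_t$ has norm at most $2\delta$ outside some ball of radius $\delta|t|$.

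Letting $\delta\to0$ slowly, we find centers $X(t)$ such that all but $o(1)$ of the mass lies within $o(|t|)$ of $X(t)$. By (4.3) again, $|X(t)|\le C|t|$.

Let $F$ be $1$-Lipschitz with $F(0)=0$, and truncate it at $\pm C'|t|$, with $C'$ large. By (4.3), the truncation changes $\langle\varphi_s,i[h,F]\varphi_s\rangle$ by $o(1)$, uniformly for $|s|\le|t|$. Hence
$$\int_0^t\langle\varphi_s,i[h,F]\varphi_s\rangle ds=\|\varphi\|^2F(X(t))+o(|t|).$$
Taking for $F$ the coordinate functions gives $X(t)=vt+o(|t|)$. Taking $F=w$ gives $|\bar J|\le|v|$. ∎

### 4.3. Completing the proof

The set $\{\bar J\ne0\}$ has positive measure. On it, $v\ne0$. Also $w$ is not constant there, so $\omega$ has a good site. Proposition 4.1 therefore applies almost everywhere on this set.

Choose $D_0$ and a subset $\mathcal A$ of positive measure on which the conclusions hold with this $D_0$, and on which $|\varphi_0(0)|\ge1/D_0$. Fix a point of $\mathcal A$ whose integer return times to $\mathcal A$ have positive density. Let $p$ be a good site of its potential. Constants may now depend on this point.

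For a return time $s$, let $X_s$ be the shift used in $\Theta_s$. For return times $s<s'$, compare (4.1), centered at $(X_s,s)$, with $|\varphi_{s'}(X_{s'})|\ge1/D_0$. This gives
$$\tfrac12|v|(s'-s)-C\le|X_{s'}-X_s|\le2|v|(s'-s)+C .$$

Let $D$ be large. There is a return time $T'\in[3T_D/4,T_D]$. There are also at least $cT_D/D$ return times in $[T_D/4,T_D/2]$ whose centers are $11D$ apart. We check that the restriction of $\varphi$ to $[0,T']$ and to the cube $p+\Lambda_{L_D}$ is a $D$-passage for $\tau_p\omega$.

- By (4.1), $|\varphi_t|\le e^{-L_D}$ on the outer boundary of the cube. This gives (P1).
- Apply (4.1) at the return times $0$ and $T'$, and truncate to the balls of radius $D^2$ around the centers. This gives (P2).
- The intermediate return times supply at least $cT_DD^{-3/4}\ge n_D$ separated detectors within distance $CT_D$ of $p$. This gives (P3).

Since $p$ is good, this contradicts (G3). ∎

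## 5. Proof of Theorem 2.1

### 5.1. The many-body current

We first transfer (2.1) to $N$ bosons. The error must be proportional to the local particle number, so that the estimate can be iterated.

**Lemma 5.1.** *Let $B$ be finite, and let $q(\varphi)=\sum_{k=1}^{k_0}\langle\varphi^{\otimes k},q_k\varphi^{\otimes k}\rangle$ be nonnegative on the unit ball of $\ell^2(B)$. Let $\hat q$ be the normally ordered operator $Nq(a/\sqrt N)$. On states with $\mathcal N_B\le N$,*
$$\hat q\ge-CN^{-1/2}\mathcal N_B,$$
*where $C$ depends only on $|B|$, $k_0$ and $\max_k\|q_k\|$.*

*Proof.* In the sector $\mathcal N_B=m$,
$$\langle\hat q\rangle=\sum_{k\le\min(k_0,m)}N^{1-k}\frac{m!}{(m-k)!}\operatorname{Tr}q_k\varrho^{(k)} .$$
Since $q_1\ge0$, this is at least $-Cm^2/N$. By (A3), it is also at least $N\int q(\sqrt{m/N}\,u)\,d\mu(u)-C\ge-C$. Finally, $\min(1,m^2/N)\le m/\sqrt N$. ∎

**Lemma 5.2.** *Let $\epsilon$ and $T$ be as in Theorem 2.4(ii). There is $N_0$ such that, on the $N$-particle space with $N\ge N_0$,*
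$$\int_0^Te^{itH_N}\mathrm d\Gamma(j_\chi)e^{-itH_N}dt\le2\epsilon T\,\mathrm d\Gamma(\chi)\tag{5.1}$$
*for all $\omega$, all admissible $w$, and all bounded $\chi>0$ with $(2T^2)^{-1}$-Lipschitz logarithm.*

*Proof.* Constants in this proof may depend on $T$. We work on the space of at most $N$ particles, where $b_x=a_x/\sqrt N$ has norm $1$. The Heisenberg equation is
$$i\partial_tb_x=(hb)_x+Ub_x^*b_xb_x .$$
Consequently $a_x(t)=\sum_yK_{xy}(t)a_y$, where
$$i\partial_tK_{xy}=(hK)_{xy}+Ub_x^*(t)b_x(t)K_{xy},\qquad K(0)=1 .$$

The pair $(b,K)$ solves a polynomial differential equation. On $[0,T]$ it is bounded, uniformly in $N$, in the norm $\sup_x\|b_x\|+\sup_{x,y}e^{2|x-y|}\|K_{xy}\|$. Euler's polygon method therefore approximates $K_{xy}(t)$ in this norm, uniformly in $N$ and $\omega$. The approximants are polynomials in the operators $b_z,b_z^*$ at sites near $x$.

Each monomial conserves the particle number. Read from the right, it never raises that number above its initial value, so the cutoff at $N$ particles does not affect it. When $b$ is replaced by a vector $\varphi_0$ in the unit ball, the same polynomials approximate the Hartree propagator.

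Write $\chi=\sum_p\chi^p$, where $\chi^p(x)=c\,\chi(x)e^{-|x-p|/(2T^2)}$. Put $\tilde\chi^p(x)=\chi(x)e^{-|x-p|/(4T^2)}$. The left side of (5.1) for $\chi^p$ equals
$$\sum_{y,z}a_y^*\mathcal K_{yz}a_z,\qquad\mathcal K=\int_0^TK^*j_{\chi^p}K\,dt .$$

Given $\sigma>0$, replace $K$ by an Euler approximant and restrict $\chi^p$ to a large ball around $p$. We obtain a self-adjoint matrix of polynomials $\mathcal P_{yz}$ that involves only sites of a ball $B=B_\ell(p)$ and satisfies
$$\|\mathcal K_{yz}-\mathcal P_{yz}\|\le\sigma\big(\tilde\chi^p(y)\tilde\chi^p(z)\big)^{1/2}e^{-|y-z|}.$$
The radius $\ell$, the degrees, and the coefficients divided by $\chi(p)$ are bounded in terms of $\sigma$. By Schur's test, the replacement costs at most $C\sigma\,\mathrm d\Gamma(\tilde\chi^p)$. The analogous bound holds for the Hartree equation.

Now apply (2.1) with the weight $\chi^p$. It shows that
$$q(\varphi)=\langle\varphi,(\epsilon T\chi^p+C\sigma\tilde\chi^p)\varphi\rangle-\sum_{y,z}\overline{\varphi(y)}\,\mathcal P_{yz}(\varphi)\,\varphi(z)$$
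is nonnegative on the unit ball of $\ell^2(B)$. Normal ordering of $\sum a_y^*\mathcal P_{yz}a_z$ costs at most $C_\sigma\chi(p)\mathcal N_B/N$. So Lemma 5.1 yields
$$\sum_{y,z}a_y^*\mathcal K_{yz}a_z\le\mathrm d\Gamma(\epsilon T\chi^p+2C\sigma\tilde\chi^p)+C_\sigma N^{-1/2}\chi(p)\mathcal N_{B_\ell(p)} .$$
Summing over $p$ gives the upper bound $(\epsilon T+C\sigma+C_\sigma N^{-1/2})\,\mathrm d\Gamma(\chi)$. Choose $\sigma$ small and then $N_0$ large. ∎

### 5.2. Completing the proof

Write $\langle A\rangle_t$ for either $N^{-1}\langle\psi_t,\mathrm d\Gamma(A)\psi_t\rangle$ or $\langle\varphi_t,A\varphi_t\rangle$. In both cases $\partial_t\langle f\rangle_t=\langle i[h,f]\rangle_t$ for bounded multiplication operators $f$.

Assume $\epsilon\le1$ and take $w=\mathsf d_\omega(X,\cdot)$. Let $\sigma(s)=(1+e^{-s})^{-1}$, so that $|\sigma''|\le\sigma'$. For a real parameter $c_0$, put
$$f_t=\sigma(\kappa(w-c_0-3\epsilon t)),\qquad\chi_t=\sigma'(\kappa(w-c_0-3\epsilon t)).$$
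Taylor expansion across each edge gives
$$\partial_s\langle f_s\rangle_s\le\kappa\langle j_{\chi_s}\rangle_s-(3\epsilon\kappa-C\kappa^2)\langle\chi_s\rangle_s .$$

Let $\kappa\le(2T^2)^{-1}$. For $s\in[t,t+T]$ we have $\chi_s=(1+O(\kappa T))\chi_t$ and $\langle\chi_t\rangle_s=(1+O(\kappa T))\langle\chi_t\rangle_t$. Hence (2.1) or (5.1) implies
$$\langle f_{t+T}\rangle_{t+T}-\langle f_t\rangle_t\le\kappa T(-\epsilon+C\kappa T)\langle\chi_t\rangle_t\le0,$$
provided $\kappa$ is small enough.

Iterate this inequality. On the last, incomplete interval, replace the speed $3\epsilon$ by a large constant $C_1$. The derivative is then nonpositive, because $j_\chi\le C\chi$. We obtain
$$\big\langle\sigma(\kappa(w-c_0-3\epsilon t-C_1T))\big\rangle_t\le\big\langle\sigma(\kappa(w-c_0))\big\rangle_0 .$$

We have $w=0$ on $X$, and $w\ge\rho/2$ on $Y$ by Theorem 2.4(i). Choosing $2c_0=\rho/2-3\epsilon t-C_1T$ gives
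$$\langle1_Y\rangle_t\le\langle1_{X^c}\rangle_0+2e^{-\kappa c_0}\le\langle1_{X^c}\rangle_0+3e^{-\kappa(\rho-6\epsilon t)/4},$$
again for small $\kappa$. Renaming $\epsilon$ and $\kappa$ proves the theorem. ∎

## 6. Proof of Proposition 4.1

In this section constants may depend on $\omega$ and $\varphi$.

### 6.1. Exponential decay

Label the coordinates so that $|v_2|=|v|_\infty$. We claim that for every $\epsilon>0$,
$$|\varphi_t(x)|\le C_\epsilon e^{-\gamma|x-vt|+\epsilon|x_2|}.\tag{6.1}$$
This implies (4.1). A translation changes only $C_\epsilon$, so in proving (6.1) we may assume that the origin is good.

Let $\epsilon$ be small and $\ell$ large. Define $\mathsf d_\ell$ like $\mathsf d_\omega$, with $\mathcal R_\ell$ in place of $\mathcal G$. Apply (G2) to a self-avoiding path from $x$ to $y$, joined to the origin. This gives
$$\mathsf d_\ell(x,y)\ge|x-y|-2\ell^{-2}(|x-y|+|x|)-C_\ell .$$

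Let $\mathcal U(t,s)$ be the unitary propagator of $h+U|\varphi_t|^21_{\{|\varphi_t|\le a\}}$. If $a=a(\ell)>0$ is small, Duhamel's formula shows that the second bound of Lemma 3.1 holds for $\mathcal U$, up to a factor $2$. Iterate it over time intervals of length $\sqrt\ell$, with $F$ a bounded truncation of $(\gamma+1)\mathsf d_\ell(y,\cdot)$. For large $\ell$ we get
$$|\mathcal U(t,s)(x,y)|\le C_\epsilon e^{-(\gamma+1)|x-y|+\epsilon(|t-s|+|x|+|y|)}.\tag{6.2}$$

Since $\varphi$ travels, the sites where $|\varphi_s|>a$ lie in $Y_s=\{y:|y-vs|\le\epsilon|s|+C_\epsilon\}$. Moreover, $(\mathcal U(t,s)\varphi_s)(x)\to0$ as $s\to\pm\infty$. To see this, use (6.2) on $Y_s$ and unitarity on its complement. Duhamel's formula now gives
$$|\varphi_t(x)|\le C_\epsilon\int e^{-(\gamma+1)|x-vs|+C\epsilon(|x|+|t|+|s|)}\,ds,$$
where we may integrate over either $(-\infty,t]$ or $[t,\infty)$.

By convexity, $|x-vs|\ge|x-vt|$ on one of these half-lines. Also $|x|+|s|\le C(|x-vs|+|x_2|)$ for all $s$. These two facts give (6.1), after renaming $\epsilon$.

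### 6.2. The tail has a nonzero asymptotic amplitude

The rest of the argument uses only (6.1) and $\omega\in\Omega$. After reflections, we may assume $0\le v_1\le v_2$. Put
$$\mathbf n=e_1-\frac{v_1}{v_2}e_2,\qquad\xi=\mathbf n+\frac{e_2}{10},\qquad\eta_s=s\,\xi\cdot v=\frac{sv_2}{10}.$$
Then $|\mathbf n|_\infty=|\xi|_\infty=1$ and $\mathbf n\cdot v=0$. In particular, $|\mathbf n\cdot x|\le|x-vt|$ for all $t$.

Let $f=U|\varphi|^2\varphi$. The transform $\hat\varphi_z(x)=\int_{\mathbb R}e^{izt}\varphi_t(x)\,dt$ is analytic for $|\operatorname{Im}z|<\gamma v_2$, and $(z-h)\hat\varphi_z=\hat f_z$. Evaluating this equation at $x+e_1$ gives
$$\hat\varphi_z=\mathsf T_z\hat\varphi_z+\hat f_z(\cdot+e_1),$$
where
$$(\mathsf T_zu)(x)=(\lambda\omega_{x+e_1}-z)u(x+e_1)-\sum_{y\sim x+e_1,\ y\ne x}u(y).$$
We will use the two series solutions
$$P_z=\sum_{k\ge0}\mathsf T_z^k\hat f_z(\cdot+e_1),\qquad P'_z=\sum_{k\ge0}z^{-k-1}h^k\hat f_z .$$

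Suppose that for some $s_0\ge\gamma$, $A\in\mathbb R$ and $0\le\epsilon\le2/\gamma$,
$$|\varphi_t(x)|\le\exp\big(s_0[A-\xi\cdot(x-vt)+\epsilon|x_2|]\big)\qquad\text{for all }x,t.\tag{6.3}$$
By (6.1), this is true with $s_0=\gamma$ and $\epsilon=1/\gamma$. For $\gamma\le s\le2s_0$ and $|a|\le\gamma/2$, define
$$F_{s,a}(x)=(s\xi+a\mathbf n)\cdot x-(\epsilon s+1)|x_2| .$$
Bound $|\varphi|^2\le|\varphi|^{s/s_0}$ by (6.3), and bound the third factor in $f$ by (6.1). This gives
$$e^{-\eta_st}|f_t(x)|\le Ce^{sA-F_{s,a}(x)}e^{-\gamma|x-vt|/2}.$$
Consequently, on the line $z=E+i\eta_s$,
$$\|\hat f_z(x)\|_{L^\infty(dE)}+\|\hat f_z(x)\|_{L^2(dE)}\le Ce^{sA-F_{s,a}(x)},\tag{6.4}$$
with $C$ independent of $s_0,s,a,A,\epsilon$.

For a matrix $M$, put $\|M\|_F=\sup_x\sum_y|M(x,y)|e^{F(x)-F(y)}$. The increment of $F=F_{s,a}$ in direction $e_1$ is $s+a$. Its other increments have modulus at most $s+a-s/20$, because $\epsilon s+1\le s/20$. Therefore
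$$\|\mathsf T_z\|_F\le(\lambda+|z|)e^{-s-a}+2de^{-s/20},\qquad\|h\|_F\le\lambda+2de^{s+a}.\tag{6.5}$$
On the line $z=E+i\eta_s$, the two series thus converge with ratio at most $1/2$ in the following ranges:
$$P_z:\ |E|\le\tfrac14e^{s+a}\ \text{ if }s+a\ge\tfrac32\gamma;\qquad P'_z:\ |E|\ge2\lambda+4de^{s+a}.\tag{6.6}$$

Let $\Sigma(s_0)=\{E+i\eta_s:\gamma\le s\le2s_0\}$. Let $\mathcal O(s_0)$ be the part of this strip given by the first range with $a=\gamma/2$. Let $\mathcal O'(s_0)$ be the part given by the second range with $a=-\gamma/2$. These sets overlap and cover the strip. On them, the respective sums are componentwise continuous, and analytic in the interior.

On $\mathcal O(\gamma)$ we define the *asymptotic amplitude* $u_z=\hat\varphi_z-P_z$. It solves $u_z=\mathsf T_zu_z$.

**Lemma 6.1.** *The function $u$ is not identically zero.*

*Proof.* Suppose that it is. We show that (6.3) then implies the same bound with
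$$(s_0,A,\epsilon)\quad\text{replaced by}\quad\big(2s_0,\ A+C/s_0,\ \epsilon+1/(2s_0)\big).\tag{6.7}$$

In $\Sigma(\gamma)$, iterating $\hat\varphi_z=z^{-1}(\hat f_z+h\hat\varphi_z)$ gives $\hat\varphi_z=P'_z$ for large $|E|$. By analyticity, this holds on all of $\mathcal O'(\gamma)$. By assumption, $\hat\varphi_z=P_z$ on $\mathcal O(\gamma)$.

Each of the two components of $\mathcal O(s_0)\cap\mathcal O'(s_0)$ meets $\Sigma(\gamma)$ in a set with nonempty interior. So $P=P'$ on both components. Together, the two series continue $\hat\varphi_z(x)$ analytically to $\Sigma(s_0)$, and the continuation is $O(1/|E|)$. We may therefore move the Fourier inversion contour to height $\eta_s$, with $s=2s_0$:
$$|\varphi_t(x)|\le e^{\eta_st}\int|\hat\varphi_{E+i\eta_s}(x)|\,dE .$$

Take $(a',a)=(0,\gamma/2)$ if $\mathbf n\cdot x\ge0$, and $(a',a)=(-\gamma/2,0)$ otherwise. In both cases $F_{s,a}(x)$ and $F_{s,a'}(x)$ are at least $F_{s,0}(x)$. We split the integral in two.

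- For $|E|\le e^{s+a}/4$, use $P_z$ with the weight $F_{s,a}$. The shift by $e_1$ gains a factor $e^{-s-a}$, which compensates for the length of the interval.
- For larger $|E|$, use $P'_z$ with the weight $F_{s,a'}$, as (6.6) permits. Apply Cauchy–Schwarz term by term to $|E|^{-1}$ and the $L^2$ bound in (6.4).

The integral is at most $Ce^{sA-F_{s,0}(x)}$, with $C$ independent of $s_0$. This proves (6.7).

Iterate from $s_0=\gamma$ and $\epsilon=1/\gamma$. The constants $A$ stay below some $A_\infty$, and $\epsilon$ stays below $2/\gamma$. Hence $\varphi_t(x)=0$ whenever $\xi\cdot(x-vt)>A_\infty+2|x_2|/\gamma$. For each $x$, this covers all sufficiently negative $t$. Analyticity in time gives $\varphi=0$, a contradiction. ∎

### 6.3. Construction of the detectors

By Lemma 6.1 and analyticity, there are a site $x^0$ and a point $z_0=E_0+i\eta_s$ such that
$$u_{z_0}(x^0)\ne0,\qquad|E_0-\lambda/2|\le1,\qquad1.02\gamma\le s\le1.05\gamma .$$
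We have $e^s\ge\lambda^{1.009}$. As in (6.5), $\mathsf T_{z_0}$ therefore has norm at most $e^{-8}$ for each of the weights $s\xi\cdot x$ and $F_{s,0}$.

The equation $u_{z_0}=\mathsf T_{z_0}u_{z_0}$ now yields sites $x^k$ with
$$x^{k+1}-x^k\in\{e_1,\ 2e_1,\ e_1\pm e_i\ (i\ge2)\},\qquad e^{s\xi\cdot x^k}|u_{z_0}(x^k)|\ge ce^{8k}.$$
By (6.4) with $\epsilon=1/\gamma$, we have $e^{s\xi\cdot x^k}|P_{z_0}(x^k)|\le Ce^{3k}$. Thus $e^{s\xi\cdot x^k}|\hat\varphi_{z_0}(x^k)|\ge e^{7k}$ for large $k$.

Let $D$ be large, let $D\le k\le2D$, and put $x=x^k$. Define
$$\phi(z)=e^{-k}e^{-izx_2/v_2}\hat\varphi_z(x),\qquad r=\gamma\,\mathbf n\cdot x .$$
By (6.1), $|\phi|\le1$ in the strip $|\operatorname{Im}z|\le\gamma v_2/2$. On the other hand, $|\phi(z_0)|\ge e^{6k-s\mathbf n\cdot x}$. Together with $|x|\le3k$, these bounds give
$$5k\le r\le3\gamma k,\qquad|\phi(z_0)|\ge e^{-1.05r}.$$

Consider the rectangle $|E-\lambda/2|\le\lambda^{1/4}$, $0\le\operatorname{Im}z\le\gamma v_2/2$. It is much wider than it is high, and $z_0$ lies near its vertical axis at relative height at most $0.21$. So its bottom side has harmonic measure at least $3/4$ at $z_0$. By the two-constants theorem, $|\phi|\ge e^{-1.4r}$ somewhere on the bottom side. Since $\Gamma\ge e^{-D/\sqrt\lambda}$ there,
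$$M:=\sup_{\mathbb R}|\Gamma\phi|\ge e^{-1.5r}\ge e^{-9\gamma D}.$$

We verify the detector conditions on the time interval $\mathbb R$, where $M_x=e^kM$.

*Condition (D1)* follows from the last display.

*Condition (D2).* For $|E-\lambda/2|\ge\lambda/5$ we have $|\Gamma\phi|\le e^{-\lambda D/25}<M$. So the maximum is attained well inside $I$. In the strip, $|\Gamma\phi|\le Me^{CD}$. The three-lines theorem improves this to $Me^{CD|\operatorname{Im}z|}$, and Cauchy's estimate then gives $|(\Gamma\phi)'|\le CDM$ on $\mathbb R$. Hence $|g_x|\ge M_x/2$ on a subinterval of $I$ of length $c/D$.

*Condition (D3).* By (6.1), for all $y$ and $t$,
$$|\varphi_t(y)|\le C_\epsilon e^{-\gamma\mathbf n\cdot y+\epsilon|y|}\le e^{-0.9r+(\gamma+1)|x-y|}.$$
So the product in (D3) is at most $M_xe^{-0.3r+(\gamma+1)|x-y|}$, and $0.3r\ge D$.

Restricting time to an interval containing $[-D^2,D^2]$ changes $g_x$ by at most $e^{-cD^2}$. The three conditions survive this change. Finally, the first coordinate of $x^k$ is strictly increasing in $k$. Taking $k\in[D,2D]$ in steps of $\lceil D^{3/4}\rceil$ proves Proposition 4.1. ∎

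## 7. Proof of Proposition 3.3

Write $\Lambda=\Lambda_{L_D}$, $h=h_\Lambda$, $T=T_D$ and $n=n_D$. "With high probability" means with probability $1-O(D^{-k})$ for every $k$. We may intersect polynomially many such events.

### 7.1. Spectral estimates

**Lemma 7.1.** *With high probability:*

- **(S1)** *$Q_\Lambda(x,y)\le e^{\sqrt D-(\gamma+1)|x-y|}$ for all $x,y\in\Lambda$;*
- **(S2)** *$\mu_x(I')\ge e^{-D^{2/3}}$ for all $x\in\Lambda_{L_D/2}$ and all intervals $I'\subset I$ of length $D^{-1.1}$.*

*Proof.* (S1) follows from (A1) and Markov's inequality. For (S2), let $\eta=D^{-1.1}/20$. It suffices to treat one site $x$ and one interval $I'=[E-4\eta,E+4\eta]\subset I$ with $E\in\eta\mathbb Z$.

*Step 1: a resonant site near $x$.* Let $\ell=\lceil D^{0.01}\rceil$. Since $d\ge2$, there are $cD^{1.18}$ disjoint balls $B=B_\ell(y)$ within distance $D^{0.6}$ of $x$. In each of them, define
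$$u(y)=1,\qquad u(y')=\sum_{y''\sim y}G_{B\setminus\{y\}}(y',y'';E)\quad\text{for }y'\in B\setminus\{y\} .$$
By (A1), with probability at least $1/2$ we have $|u(y')|\le e^{-|y'-y|}$ throughout $B$. The vector $u$ is independent of $\omega_y$, and
$$(h_B-E)u=\Big(\lambda\omega_y-E-\sum_{y'\sim y}u(y')\Big)\delta_y .$$
Given the decay of $u$, the bracket has modulus at most $\eta$ with conditional probability $2\eta/\lambda$.

The balls are independent, so with probability at least $1-e^{-cD^{0.08}}$ both events occur in some ball. For that ball, $\|(h-E)u\|\le2\eta$, and hence $\|1_{I'}(h)u\|\ge1/2$. Since $\|u\|_1\le C$, some site within distance $D^{0.6}$ of $x$ has spectral measure at least $c$ on $I'$.

*Step 2: transfer to $x$.* Fix any $y\ne x$ with $|x-y|\le D^{0.6}$. For $x,y\in A\subset\Lambda$, put
$$R_A(E)=\sum_{y'\in A,\ y'\sim y}G_{A\setminus\{y\}}(x,y';E).$$
An eigenvector $\psi$ of $h$ with eigenvalue $E\notin\operatorname{spec}h_{\Lambda\setminus\{y\}}$ satisfies $\psi(x)=R_\Lambda(E)\psi(y)$.

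We bound $R_\Lambda(E)$ from below for fixed $E\in I$. Take a shortest path $\pi$ from $y$ to $x$, and remove its outside neighbors from $\Lambda$ one at a time. There are at most $CD^{0.6}$ of them. At the end,
$$|R_A(E)|=|\det(h_{\pi\setminus\{y\}}-E)|^{-1}\ge(2\lambda)^{-|x-y|}.$$

When a site $z$ is removed, the Schur complement formula shows that $R_A-R_{A\setminus\{z\}}$ is a multiple of $(\lambda\omega_z-E-\Sigma_z)^{-1}$, with a coefficient independent of $\omega_z$. Here $\Sigma_z$ is a sum of at most $4d^2$ entries of $G_{A\setminus\{y,z\}}$. If $R_{A\setminus\{z\}}\ne0$, it follows that
$$\frac{R_A}{R_{A\setminus\{z\}}}=\frac{\lambda\omega_z-a}{\lambda\omega_z-E-\Sigma_z},$$
with $a$ independent of $\omega_z$. By (A1), $\mathbb E|\Sigma_z|^{1/2}\le C$. So this ratio has modulus at least $e^{-3D^{0.01}}$, except with probability $Ce^{-D^{0.01}/2}$. Multiplying the ratios, we find $|R_\Lambda(E)|\ge e^{-D^{0.65}}$ with high probability, uniformly in $E$.

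Let $Z\subset I$ be the set of energies where this bound fails, together with $I\cap\operatorname{spec}h_{\Lambda\setminus\{y\}}$. This set is independent of $\omega_y$. By (A2), $\mathbb E\mu_y(Z)=O(D^{-k})$ for every $k$. Thus $\mu_y(Z)\le1/D$ with high probability, simultaneously for all $y$. Finally,
$$\mu_x(I')\ge e^{-2D^{0.65}}\mu_y(I'\setminus Z).$$
Taking for $y$ the site found in Step 1 proves (S2). ∎

### 7.2. Counting passages

We show that the set of potentials that satisfy (S1) and (S2) and admit a passage has measure at most $e^{-D}$.

Fix $T'$, the detectors $x_1,\dots,x_n$, and the integers $m_i=\lfloor-\log M_{x_i}\rfloor$. By (D1) and $M_{x_i}\le T$, there are at most $e^{Cn\log D}\le e^{CT}$ choices. By Fubini's theorem, we may also fix the potential away from the detectors.

Partition the range of $\omega_{x_i}$ into at most $2/\ell_i$ intervals of length at most
$$\ell_i=\theta e^{D/4+m_i}.$$
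These lengths satisfy
$$\theta e^{D/4-1}\le\ell_iM_{x_i}\le\theta e^{D/4},\qquad\ell_i\le\theta e^{2D^{3/2}}.\tag{7.1}$$
Fix one cell of the product partition. Let $\omega^0$ be its lower corner and $h^0$ the corresponding operator. For each potential under consideration in this cell, choose one passage $\varphi$ with the fixed data.

*Step 1: removing the linear response of the detectors.* Let $V=h-h^0$, and put
$$\beta_t=-i\int_0^te^{-i(t-t')h}V\varphi_{t'}\,dt',\qquad\zeta=\varphi-\beta .$$
By (7.1), $\|V\|+\|\beta_t\|\le\theta e^{3D^{3/2}}$. By (S1), (D3) and (7.1),
$$|\varphi_t(y)\beta_t(y)|\le\lambda nT\,\theta e^{\sqrt D-D/4}.$$
Up to the error in (P1),
$$i\partial_t\zeta=h^0\zeta+U|\varphi|^2\varphi-V\beta .$$
The cubic terms $|\varphi|^2\varphi$ and $|\zeta|^2\zeta$ differ pointwise by at most $C(|\varphi\beta|+|\beta|^2)$. Hence, for large $D$,
$$\big\|i\partial_t\zeta-h^0\zeta-U|\zeta|^2\zeta\big\|_{\ell^1}\le\theta .\tag{7.2}$$
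Thus all passages in the cell give approximate solutions of the same equation.

*Step 2: encoding the approximate solution.* Round the two sparse vectors in (P2) to the lattice $\theta(\mathbb Z+i\mathbb Z)^\Lambda$. The results $q_0$ and $q_1$ are within $CD^{d+1/2}\theta$ of $\varphi_0$ and $\varphi_{T'}$. The number of possible pairs is at most
$$(C|\Lambda|\theta^{-2})^{2D^{2d+1}}\le e^{CT}.$$

We construct a curve $\tilde\zeta$ that starts from $q_0$, and we write $\mathsf e=\zeta-\tilde\zeta$. Between integer times, $\tilde\zeta$ solves the nonlinear equation with $h^0$ exactly. At each integer time, beginning with $0$, we correct it as follows. Round the real and imaginary parts of every $\mathsf e(y)/\theta$ toward zero, and add $\theta$ times the result to $\tilde\zeta(y)$. Adding an integer $m$ to one real coordinate counts as $|m|$ unit corrections.

Each unit correction lowers $\|\mathsf e\|_2^2$ by at least $\theta^2$. After the corrections, $\|\mathsf e\|_\infty\le2\theta$ and $\|\tilde\zeta\|_2\le2$. Gronwall's inequality then gives $\|\mathsf e\|_\infty\le C\theta$ until the next integer time. Since $h^0$ is self-adjoint, (7.2) implies
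$$\partial_t\|\mathsf e\|_2^2\le C\sum_y\big(|\zeta(y)|^2+|\tilde\zeta(y)|^2\big)|\mathsf e(y)|^2+2\theta\|\mathsf e\|_\infty\le C\theta^2 .$$
Because the mass is bounded, this estimate is independent of $|\Lambda|$.

Initially $\|\mathsf e\|_2^2\le T\theta^2$. So there are at most $CT$ unit corrections in total. Each is specified by a time, a site and one of four directions.

Call $q_0$, $q_1$ and the list of unit corrections the *code* of the passage. There are at most $e^{CT\log D}$ codes, and within a cell the code determines $\tilde\zeta$.

*Step 3: the code nearly determines the potential.* Let $\omega$ and $\omega'$ lie in the same cell and have the same code. Denote the objects belonging to $\omega'$ by primes. Then $\|\zeta_t-\zeta'_t\|_\infty\le C\theta$ for all $t$, and both $\varphi_{T'}$ and $\varphi'_{T'}$ are close to $q_1$. It follows that
$$\|\beta_{T'}-\beta'_{T'}\|\le D^C\theta,\qquad\sup_t\|\varphi_t-\varphi'_t\|\le\theta e^{4D^{3/2}} .$$

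In the formula for $\beta'_{T'}$, replace the propagator by that of $h$ and replace $\varphi'$ by $\varphi$. This costs at most $\theta^2e^{CD^{3/2}}\le\theta$. Apply the contraction $\Gamma(h)e^{iT'h}$ to the difference. With $c_i=\omega_{x_i}-\omega'_{x_i}$, we obtain
$$\Big\|\sum_ic_i\,g_{x_i}(h)\delta_{x_i}\Big\|\le D^C\theta .$$

Consider the Gram matrix of the vectors $M_{x_i}^{-1}g_{x_i}(h)\delta_{x_i}$. By (D2) and (S2), its diagonal entries are at least $e^{-D^{2/3}}/16$. By (S1) and (P3), its other entries have modulus at most $e^{\sqrt D-D^{3/4}}$. Since $n$ is polynomial in $D$, its least eigenvalue is at least $e^{-D^{2/3}}/32$. With (7.1), we conclude that for large $D$,
$$|c_i|\le\theta e^{D^{2/3}}/M_{x_i}\le\ell_ie^{-D/5}\qquad\text{for every }i .$$

*Completing the proof.* The potentials with a given cell and code lie in a box of volume $\prod_i(2\ell_ie^{-D/5})$. There are at most $\prod_i(2/\ell_i)$ cells. Summing over cells, codes and the data fixed at the outset, the total measure is at most
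$$e^{CT\log D}\big(4e^{-D/5}\big)^n\le e^{-D},$$
because $nD\ge TD^{1/5}$. Together with Lemma 7.1, this proves Proposition 3.3. ∎
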